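\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bs}{{\bf s}}
\newcommand{\TT}{{\cal T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\underline}
\newcommand{\ind}{{\bf 1}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Splitting the stable tree at its nodes:\\ a short proof of self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miermont showed that deleting the branchpoints of the $\alpha$-stable tree,
at rates given by their widths, produces a self-similar fragmentation with
index $1/\alpha$, and he computed its dislocation measure. We give a short
proof of this theorem. The Markov property, self-similarity and conservation
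of mass are all read off one scalar fixed-point equation. The same equation
also gives Miermont's second construction of the process, in which jumps are
removed from a stable excursion.
\end{abstract}

\noindent{\bf A.M.S. Classification. }60J25, 60G52.

\section{Introduction}\label{intro}

This paper gives a new proof of Miermont's theorem \cite{Mi} on the
fragmentation at nodes of the stable tree. Fix $\alpha\in(1,2)$. The
$\alpha$-stable tree of Duquesne and Le Gall \cite{DL} is a random rooted
real tree $(\TT,d)$ carrying a probability measure $\mu$, its {\em mass
measure}. We write $[[v,w]]$ for the path between two vertices, and $\TT_b$
for the set of vertices $v$ such that $b\in[[{\rm root},v]]$. A vertex $b$ is
a branchpoint, or {\em hub}, if $\TT_b\setminus\{b\}$ is disconnected. There
are countably many hubs, and each has a {\em width}
$$L(b)=\lim_{\eps\downarrow0}\eps^{-1}\mu\{v\in\TT_b:d(v,b)<\eps\}.$$

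The Brownian counterpart of $\TT$ was fragmented by Aldous and Pitman
\cite{AP}, who cut it at Poisson points of its skeleton. The ranked masses of
the pieces evolve in
$$S=\Big\{\bs=(s_1,s_2,\ldots):s_1\geq s_2\geq\ldots\geq0,\
\sum_i s_i\leq1\Big\},$$
a compact space for pointwise convergence. They form a basic example of the
following notion, due to Bertoin \cite{Be02}.

\begin{defn}\label{def}
A {\em self-similar fragmentation with index $\beta$} is a Markov process $F$
in $S$, started at $(1,0,\ldots)$ and continuous in probability, such that
given $F(t)=\bs$, the sequence $F(t+t')$ is distributed as the ranked terms
of all the $s_iF^{(i)}(s_i^\beta t')$, $i\geq1$, for independent copies
$F^{(i)}$ of $F$.
\end{defn}

We use two general facts about these processes. First, by \cite{Be02,Ber},
the law of $F$ is described by $\beta$, an erosion coefficient $c\geq0$, and
a dislocation measure $\nu$ on $S\setminus\{(1,0,\ldots)\}$; one has $c=0$ if
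$\sum_iF_i(t)=1$ a.s.\ for every $t$. Second, by \cite{MS}, if $\beta\geq0$
and $c=0$, then
\begin{equation}\label{general}
\lim_{t\downarrow0}t^{-1}E[G(F(t))]=\nu(G)
\end{equation}
for every continuous function $G$ on $S$ that vanishes near $(1,0,\ldots)$.

Now give the hubs of $\TT$ independent standard exponential clocks $e_b$, and
call $b$ {\em marked at level $t$} if $e_b<tL(b)$. Two vertices belong to the
same fragment at time $t$ if the path between them contains no hub marked at
level $t$. Let $F^+(t)\in S$ be the ranked masses of the fragments.

\begin{thm}[Miermont]\label{T1}
$F^+$ is a self-similar fragmentation with index $1/\alpha$, without erosion,
and with dislocation measure $\nu_\alpha$ given, for measurable $G\geq0$, by
$$\nu_\alpha(G)=D_\alpha E\big[T_1G(T_1^{-1}\Delta T_{[0,1]})\big],\qquad
D_\alpha=\frac{\alpha(\alpha-1)\Gamma(1-1/\alpha)}{\Gamma(2-\alpha)}.$$
Here $T$ is the subordinator with Laplace exponent $\lambda^{1/\alpha}$, and
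$\Delta T_{[0,x]}$ denotes its ranked jumps on $[0,x]$.
\end{thm}

We know of two earlier proofs. Both first identify the fragments as paths,
which is delicate because infinitely many cuts occur in any time interval.
Miermont \cite{Mi} excises infinitely many intervals from the L\'evy path
coding the tree, proves that the excisions converge in the Skorokhod
topology, and rules out loss of mass generation by generation. He then finds
$\nu_\alpha$ using Vervaat's transform, bridges and conditioned
subordinators. Abraham and Delmas \cite{AD08}, who treat general L\'evy
trees, build a Poisson L\'evy snake, prove a special Markov property for it,
and identify the pruned tree by martingale arguments; see also \cite{ADV,Vo}.

Our proof never identifies the fragments as paths. We cut only at the marked
hubs of width larger than $\eps$, so that the ordinary strong Markov property
gives an equation for a real number $w_\eps$. We then let $\eps\downarrow0$
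in that equation. The limit, equation (\ref{fix}) below, determines the law
of the whole future of $F^+$ after time $t$. It involves the evolution of a
single tree only through an expectation given the mass of that tree, and this
is the fragmentation property.

Several ingredients come from earlier work. Miermont \cite{Mi} observed that
removing the marked jumps is an exponential change of measure, invisible once
the duration of an excursion is fixed. He also truncated the marked jumps,
and obtained $\nu_\alpha$ as a splitting rate, following \cite{AP}. We
compute this rate under the It\^o measure, in the spirit of \cite{AD08}.
Abraham, Delmas and Nassif \cite{ADN} noted that pruning at large nodes is
much easier than general pruning. For functionals of the masses at a single
time, a concave fixed-point equation like ours is derived in \cite{AD07},
as a consequence of the special Markov property. What we add is a direct
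derivation of the equation for several times at once, and its use in place of
those structural results.

The equation also explains the second construction in \cite{Mi}, which is
modelled on Bertoin's Brownian one \cite{Be00}. Let $X$ be the stable
excursion of duration $1$, and give its jumps $\Delta_u$ independent standard
exponential clocks $e_u$. Set
$$X^{(t)}_s=X_s-\sum_{u\leq s}\Delta_u\ind_{\{e_u<t\Delta_u\}},$$
and let $F^\natural(t)$ be the ranked lengths of the intervals on which the
running infimum of $X^{(t)}$ is constant.

\begin{thm}[Miermont]\label{T2}
The processes $F^\natural$ and $F^+$ have the same law.
\end{thm}

Sect.~\ref{levy} collects what we need about the stable process, and
Sect.~\ref{tree} expresses $F^+$ in terms of it. Theorem~\ref{T1} is proved
in Sect.~\ref{fplus}. Theorem~\ref{T2} is a by-product, given in
Sect.~\ref{fnat}. No result of \cite{Mi} or of the literature on pruning is
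assumed.

\section{Preliminaries on the stable process}\label{levy}

\subsection{Jumps and excursions}

We refer to \cite{Be96} for the facts in this subsection. Under $P$, let $X$
be the L\'evy process without negative jumps such that
$E[e^{-\lambda X_s}]=e^{s\lambda^\alpha}$. Its L\'evy measure $\pi$ satisfies
$$\lambda^\alpha=\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\pi(\dd x),\qquad
\pi(\dd x)=\frac{C_\alpha\,\dd x}{x^{1+\alpha}},\quad
C_\alpha=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}.$$
Write $\Delta_u=X_u-X_{u-}$. By the L\'evy--It\^o decomposition, there is a
sequence $\eps\downarrow0$ along which, a.s.\ for all $s$,
\begin{equation}\label{ito}
\sum_{u\leq s}\Delta_u\ind_{\{\Delta_u>\eps\}}
-s\int_\eps^\infty x\,\pi(\dd x)\longrightarrow X_s .
\end{equation}

Let $I_{s,s'}=\inf_{[s,s']}X$ and $\un X_s=I_{0,s}$. Almost surely,
$X_{u-}>\un X_u$ at every jump time, and the set $\{X=\un X\}$ is
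Lebesgue-null. The passage times $T_x$ of $X$ below $-x$ form the
subordinator of Theorem~\ref{T1}. We write $X^{[x]}$ for the path stopped at
$T_x$. Its excursions above the infimum form a Poisson measure with intensity
$xN$, where $N$ is the It\^o measure. The duration $\zeta$ of an excursion
satisfies
$$N[1-e^{-\lambda\zeta}]=\lambda^{1/\alpha},\qquad
N(\zeta\in\dd v)=\frac{c_\alpha\,\dd v}{v^{1+1/\alpha}},\quad
c_\alpha=\frac1{\alpha\Gamma(1-1/\alpha)}.$$
The law $N^{(v)}=N(\,\cdot\,|\,\zeta=v)$ is obtained from $N^{(1)}$ by
multiplying time by $v$ and space by $v^{1/\alpha}$.

From now on the jumps carry independent standard exponential clocks $e_u$,
and we keep the notation $P,N,N^{(v)}$. The jump at $u$ is {\em marked at
level $t$} if $e_u<t\Delta_u$. Call a functional $h\geq0$ {\em additive} if
$h(X^{[x]})$ is the sum of the values of $h$ on the excursions of $X^{[x]}$.
For such $h$, the exponential formula reads
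\begin{equation}\label{expo}
E\big[e^{-h(X^{[x]})}\big]=\exp\big(-xN[1-e^{-h}]\big).
\end{equation}

\subsection{Red jumps}\label{red}

Fix $t>0$. Independently of the clocks and of the other jumps, colour the
jump at $u$ {\em red} with probability $1-e^{-t\Delta_u}$. For $\eps\geq0$,
let $Z^\eps_s$ be the sum of the red jumps larger than $\eps$ up to time $s$.
Let $Y^\eps=X-Z^\eps$, whose jumps keep their clocks. By Poisson thinning,
$Z^\eps$ is a subordinator independent of $Y^\eps$, with Laplace exponent
$$\varphi_\eps(w)=\int_\eps^\infty(1-e^{-tx})(1-e^{-wx})\,\pi(\dd x).$$
In particular $\varphi_0(w)=(w+t)^\alpha-w^\alpha-t^\alpha$. For $\eps>0$,
the process $Z^\eps$ jumps at the finite rate
$\kappa_\eps=\varphi_\eps(\infty)$. Let $\theta_\eps\leq T_1$ be the time at
which $Y^\eps$ first hits $-1$, and let $\widetilde Y^\eps$ be $Y^\eps$
stopped at that time.

\begin{lmm}\label{density}
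For $\eps>0$, the law of $\widetilde Y^\eps$ has a density $R_\eps$ with
respect to the law of $X^{[1]}$, clocks included. Along the sequence in
(\ref{ito}), $R_\eps$ converges in $L^1(P)$ to $R_0=\exp(t-t^\alpha T_1)$.
\end{lmm}

\begin{proof}
Let $M_\eps=\sum_{u\leq T_1}\Delta_u\ind_{\{\Delta_u>\eps\}}$. The events
$\{Z^\eps_{\theta_\eps}=0\}$ and $\{Z^\eps_{T_1}=0\}$ are equal, and on them
$\widetilde Y^\eps=X^{[1]}$. Their probability is
$e^{-\kappa_\eps\theta_\eps}$ given $Y^\eps$, and $e^{-tM_\eps}$ given $X$
and its clocks. So for every functional $G\geq0$,
$$E[G(\widetilde Y^\eps)e^{-\kappa_\eps\theta_\eps}]
=E[G(X^{[1]})e^{-tM_\eps}],$$
which gives the density $R_\eps=\exp(\kappa_\eps T_1-tM_\eps)$. By
(\ref{ito}),
$$\log R_\eps=-t\Big(M_\eps-T_1\int_\eps^\infty x\,\pi(\dd x)\Big)
-T_1\int_\eps^\infty(e^{-tx}-1+tx)\,\pi(\dd x)
\longrightarrow t-t^\alpha T_1$$
almost surely. Since $E[R_\eps]=1=E[R_0]$, Scheff\'e's lemma concludes.
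\end{proof}

\section{The stable tree and its hubs}\label{tree}

\subsection{The height process}

For a jump time $u$, let $d_u=\inf\{s>u:X_s=X_{u-}\}$. The intervals
$[u,d_u)$ are pairwise nested or disjoint. The height process $H$ of $X$ is
the continuous version of
$H_s=\lim_{\eps\downarrow0}\eps^{-1}\int_0^s\ind_{\{X_z<I_{z,s}+\eps\}}\dd z$,
the limit being in probability. We use three of its properties under $P$,
from \cite[Chapter~1]{DL}.
\begin{itemize}
\item[(H1)] $H_s=0$ if and only if $X_s=\un X_s$, and each excursion of $H$
is a functional of the corresponding excursion of $X$.
\item[(H2)] If $u$ is a stopping time with $\Delta_u>0$, and $H'$ is the
height process of $X_{u+\cdot}-X_u$, then $H_{u+s}=H_u+H'_s$ for
$0\leq s\leq d_u-u$. (This is part of the Markov property of the exploration
process, Proposition 1.2.3 there.)
\item[(H3)] For each $x>0$, $\eps^{-1}|\{s\leq T_x:H_s<\eps\}|\to x$ a.s.\ as
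$\eps\downarrow0$, where $|\cdot|$ is Lebesgue measure. (By the Ray--Knight
Theorem 1.4.1 there, the occupation density is a continuous-state branching
process started at $x$.)
\end{itemize}
An excursion of $H$ codes a tree, namely the quotient of its time interval by
the pseudo-distance $H_s+H_{s'}-2\min_{[s,s']}H$. We denote the projection by
$p$, and the image of Lebesgue measure by $\mu$. Under $N^{(1)}$ this is the
stable tree $\TT$.

\subsection{Reading $F^+$ on the path}

To each jump time $u$ we attach the {\em label function}
$$\ell_u(s)=(I_{u,s}-X_{u-})^+\ \mbox{ for }s\geq u,\qquad
\ell_u(s)=0\ \mbox{ for }s<u,$$
which is positive exactly on $[u,d_u)$. The following correspondence is
essentially \cite[Proposition 2]{Mi}; we include a direct proof.

\begin{prp}\label{hubs}
$N^{(1)}$-a.s., $p$ is a bijection from the jump times onto the hubs, with
$L(p(u))=\Delta_u$ and $\mu(\{p(u)\})=0$. If $s,s'$ do not code $p(u)$, then
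$p(u)\in[[p(s),p(s')]]$ if and only if $\ell_u(s)\neq\ell_u(s')$.
\end{prp}

\begin{proof}
By scaling, it is enough to prove this $P$-a.s.\ for every excursion. As the
jump times are exhausted by countably many stopping times, (H1) and (H2) give
the following for every jump time $u$. On $[u,d_u]$ we have $H\geq H_u$, with
equality only on a null set, and the intervals on which $H>H_u$ are the
interiors of the constancy intervals of $\ell_u$.

Let $s<s'$ be rational. The reversed path $(X_s-X_{(s-z)-},z\leq s)$ is a
copy of $X$, independent of $y=X_s-I_{s,s'}>0$. If $s,s'$ lie in the same
excursion interval, its supremum exceeds $y$. That supremum a.s.\ jumps over
$y$, because the ladder height process of $X$ is a stable subordinator
without drift \cite[Theorem III.4 and Lemma VIII.1]{Be96}. Hence there is a
jump time $u\leq s$ with $X_{u-}<I_{s,s'}<I_{u,s}$. Thus
$\ell_u(s)>\ell_u(s')>0$, and so
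\begin{equation}\label{mrca}
s,s'\in[u,d_u)\quad\mbox{and}\quad\min_{[s,s']}H=H_u .
\end{equation}
In other words, $p(u)$ is the last common ancestor of $p(s)$ and $p(s')$. The
components of $\TT_b\setminus\{b\}$ are open, so each is visited at a
rational time. Therefore every hub $b$ is of the form $p(u)$.

Conversely, let $u$ be a jump time. Since $X_{u-}>\un X_u$, the interval
$[u,d_u]$ is interior to an excursion interval. Take two rationals in that
excursion interval, one in $(u,d_u)$ and the other outside $[u,d_u]$, and let
$u'$ be the jump time given for them by (\ref{mrca}). By nesting,
$u'<u<d_{u'}$. Since $X_u>I_{u',u}$, (H1) and (H2) give $H_{u'}<H_u$. So $H$
takes a value below $H_u$ between $[u,d_u]$ and the outer rational, which may
be as close as we like to $u$ or to $d_u$. It follows that
$p^{-1}(\TT_{p(u)})=[u,d_u]$, and in particular $p$ is injective on jump
times. The components of $\TT\setminus\{p(u)\}$ are then coded by the
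complement of $[u,d_u]$, where $\ell_u=0$, and by the open constancy
intervals of $\ell_u$ inside $[u,d_u]$. So $p(u)$ is a hub, and it separates
vertices as stated. Its width is $\Delta_u$ by (H2) and (H3).
\end{proof}

We can now forget the tree. For a path with duration $\zeta$, such as an
excursion, $X^{[x]}$ or $\widetilde Y^\eps$, define the {\em class} of
$s\in[0,\zeta]$ at level $t$ by
$$C_t(s)=\big\{s'\in[0,\zeta]:\un X_{s'}=\un X_s,\mbox{ and }
\ell_u(s')=\ell_u(s)\mbox{ for all $u$ marked at level }t\big\}.$$
The condition on $\un X$ only serves to separate distinct excursions. By
Proposition~\ref{hubs}, $F^+(t)$ is the ranked sequence of the measures of
these classes under $N^{(1)}$. By scaling, the same process under $N^{(v)}$
has the law of
$$F^v(t)=vF^+(v^{1/\alpha}t),\qquad t\geq0 .$$

\section{Study of $F^+$}\label{fplus}

\subsection{A fixed-point equation}

A {\em test functional} is a functional of the form
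\begin{equation}\label{test}
h=\sum_{j=1}^k\int_0^\zeta f_j\big(|C_{t_j}(s)|\big)\,\dd s,
\end{equation}
where $t_j\geq0$ and the $f_j$ are bounded, continuous and non-negative on
$[0,\infty)$. It is additive, and $h\leq K\zeta$ for a constant $K$. We write
$h_t$ for the functional obtained by replacing every $t_j$ by $t+t_j$. Note
that $\lambda\zeta$ is a test functional, unchanged by this shift. Note also
that $C_0(s)=[0,\zeta]$ under $N$.

\begin{prp}\label{main}
For every test functional $h$ and $t>0$, the number $w=N[1-e^{-h_t}]$ solves
\begin{equation}\label{fix}
w+t=N\Big[1-\exp\Big(-h-\big((w+t)^\alpha-w^\alpha\big)\zeta\Big)\Big].
\end{equation}
If $N(h>0)>0$, there is no other solution in $[0,\infty)$.
\end{prp}

\begin{proof}
Colour the jumps as in Sect.~\ref{red}. For $\eps\geq0$, define $h^\eps$ like
$h$, except that the red jumps larger than $\eps$ count as marked at every
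level. Put $w_\eps=N[1-e^{-h^\eps}]$. By lack of memory of the exponential
law, $h^0$ has the same law as $h_t$, so $w_0=w$. As $\eps\downarrow0$, the
classes defining $h^\eps$ decrease to those defining $h^0$. Hence
$h^\eps\to h^0$, and $w_\eps\to w$ by dominated convergence.

Fix $\eps>0$ and work under $P$. Let $u_1$ be the first jump time of
$Z^\eps$, let $u_2$ be the first one after $d_{u_1}$, and so on. Remove the
intervals $[u_n,d_{u_n})$ from the path and close up the gaps. By the strong
Markov property at the times $u_n$ and $d_{u_n}$, the pieces that remain are
independent copies of $Y^\eps$, each killed at an independent exponential
time with rate $\kappa_\eps$. So the remaining path is a copy of $Y^\eps$,
and the gaps sit at the points of an independent Poisson process with rate
$\kappa_\eps$. The removed pieces are i.i.d.\ and independent of both. Each
consists of a jump $x$ with law
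$\kappa_\eps^{-1}(1-e^{-tx})\ind_{\{x>\eps\}}\pi(\dd x)$, followed by a copy
of $X^{[x]}$ with its clocks and colours.

This operation respects the classes. Indeed, $X\geq X_{u_n-}=X_{d_{u_n}}$ on
$[u_n,d_{u_n})$. So $\un X$ and the labels of the remaining jumps are
constant on each removed interval, and are unchanged at the remaining times.
The labels of the jumps in a removed interval vanish outside it. Finally,
$\ell_{u_n}$ is positive on $[u_n,d_{u_n})$, where it equals the running
infimum of the removed piece up to a constant. Therefore $h^\eps(X^{[1]})$ is
the value of $h$ on the remaining path stopped on hitting $-1$, plus the
values of $h^\eps$ on the pieces removed before that time.

By (\ref{expo}), a piece with initial jump $x$ contributes a factor
$e^{-xw_\eps}$ to the Laplace transform. Averaging over the Poisson process
of gaps, and then using Lemma~\ref{density}, we obtain
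\begin{equation}\label{trunc}
e^{-w_\eps}
=E\big[e^{-h(\widetilde Y^\eps)-\theta_\eps\varphi_\eps(w_\eps)}\big]
=E\big[R_\eps\,e^{-h(X^{[1]})-T_1\varphi_\eps(w_\eps)}\big].
\end{equation}
Let $\eps\downarrow0$. Then $R_\eps\to R_0$ in $L^1$ and
$\varphi_\eps(w_\eps)\to\varphi_0(w)$, so
$$e^{-w}=e^{t}\,E\Big[\exp\Big(-h(X^{[1]})
-\big((w+t)^\alpha-w^\alpha\big)T_1\Big)\Big].$$
By (\ref{expo}) again, this is (\ref{fix}).

For uniqueness, note that $w\mapsto(w+t)^\alpha-w^\alpha$ is concave because
$1<\alpha<2$. The right side of (\ref{fix}) minus its left side is therefore
a finite concave function of $w\geq0$. At $w=0$ it equals
$N[e^{-t^\alpha\zeta}(1-e^{-h})]>0$, so it has at most one zero.
\end{proof}

\subsection{The splitting rate}

For a jump time $u$ of an excursion, let ${\bf m}_u$ be the ranked measures
of the level sets of $\ell_u$. These are the masses left when the hub $p(u)$
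alone is removed.

\begin{lmm}\label{rate}
For measurable $G\geq0$, we have
$N^{(1)}\big[\sum_u\Delta_uG({\bf m}_u)\big]=\nu_\alpha(G)$.
\end{lmm}

\begin{proof}
Choose $\chi\geq0$ with $\int_0^\infty\chi(v)\,\dd v/v=1$. For a sequence
$\bs$ with sum $v\in(0,\infty)$, taken in any order, set
$\widetilde G(\bs)=\chi(v)G(\bs/v)$, where $\bs/v$ is ranked. We compute
$A=N[\sum_u\Delta_u\widetilde G({\bf m}_u)]$ in two ways. Conditioning on
$\zeta$ and scaling gives
$$A=c_\alpha N^{(1)}\Big[\sum_u\Delta_uG({\bf m}_u)\Big].$$

On the other hand, jumps of size $x$ occur at rate $\pi(\dd x)$ while the
excursion is alive. Such a jump at time $u$ is followed by an independent
copy of $X^{[x]}$, after which the excursion resumes from $X_{u-}$. The
sequence ${\bf m}_u$ consists of the excursion lengths of this copy, together
with the duration of the rest of the path. The compensation formula and the
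strong Markov property thus give
$$A=\int\pi(\dd x)\,x\int N(\zeta\in\dd v)\,v\,
E\big[\widetilde G(v,\Delta T_{[0,x]})\big]
=\int\pi(\dd x)\,E\big[T_x\widetilde G(\Delta T_{[0,x]})\big].$$
The second equality is the Palm formula for the jumps of $T$ on $[0,x]$,
whose intensity is $xN(\zeta\in\dd v)$. Since $\Delta T_{[0,x]}$ has the law
of $x^\alpha\Delta T_{[0,1]}$,
$$A=C_\alpha E\Big[T_1G(T_1^{-1}\Delta T_{[0,1]})
\int_0^\infty\chi(x^\alpha T_1)\frac{\dd x}x\Big]
=\frac{C_\alpha}\alpha E\big[T_1G(T_1^{-1}\Delta T_{[0,1]})\big].$$
It remains to note that $C_\alpha/(\alpha c_\alpha)=D_\alpha$.
\end{proof}

For integers $a\geq2$, let $q_a(\bs)=\sum_is_i^a$. These functions are
continuous on $S$. They separate points, being the moments of the measure
$\sum_is_i^2\delta_{s_i}$. We call a finite product
$Q=q_{a_1}\cdots q_{a_k}$ a {\em monomial}.

\begin{lmm}\label{moments}
The process $F^+$ is continuous in probability, and for every monomial $Q$,
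$$\lim_{t\downarrow0}t^{-1}E[1-Q(F^+(t))]=\nu_\alpha(1-Q)<\infty.$$
\end{lmm}

\begin{proof}
Under $N^{(1)}$, sample independent uniform points of $[0,1]$, in $k$ groups
of sizes $a_1,\ldots,a_k$. Let $W$ be the sum of the $\Delta_u$ over those
$u$ for which $\ell_u$ is non-constant on some group. Each group lies within
one class at level $t$ exactly when none of these jumps is marked. We compute
the probability of this event given $X$ and the clocks, and then given $X$
and the points. This yields
\begin{equation}\label{W}
E[Q(F^+(t))]=E[e^{-tW}].
\end{equation}
Given $X$, the jump at $u$ contributes to $W$ with probability
$1-Q({\bf m}_u)$. So $E[W]=\nu_\alpha(1-Q)$ by Lemma~\ref{rate}.

A union bound over pairs of points shows that $1-Q$ is at most a constant
times $1-q_2$. Let $(\xi_i)$ be the jumps of $T$ on $[0,1]$. Writing
$1/T_1=\int_0^\infty e^{-\lambda T_1}\dd\lambda$ and using the Palm formula,
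$$\nu_\alpha(1-q_2)=D_\alpha E\Big[T_1^{-1}\sum_{i\neq j}\xi_i\xi_j\Big]
=D_\alpha\int_0^\infty\big(\alpha^{-1}\lambda^{1/\alpha-1}\big)^2
e^{-\lambda^{1/\alpha}}\dd\lambda,$$
which is finite because $\alpha<2$. Hence $E[W]<\infty$, and the limit
follows from (\ref{W}).

By (\ref{W}) again, the non-increasing process $q_a(F^+(t))$ has a continuous
mean, so it is continuous in $L^1$. As $S$ is compact, the $q_a$ generate its
topology, and $F^+$ is continuous in probability.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{proofT1}

\noindent{\bf Conservation of mass. }
Let $\delta_t$ be the measure of $\{s:|C_t(s)|=0\}$, that is, the mass lost
at time $t$. Apply (\ref{fix}) with $k=1$, $t_1=0$ and $f_1(x)=(1-nx)^+$, and
let $n\to\infty$. Then $h\to0$ and $h_t\to\delta_t$, both being at most
$\zeta$. So $w=N[1-e^{-\delta_t}]$ satisfies
$$w+t=\big((w+t)^\alpha-w^\alpha\big)^{1/\alpha},$$
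which forces $w=0$. By scaling, $\delta_t=0$ $N^{(1)}$-a.s.\ for almost every
$t$. Since $\delta_t$ is non-decreasing in $t$, we get $\sum_iF^+_i(t)=1$ for
all $t$, almost surely.

\medskip
\noindent{\bf Self-similarity. }
Take $h$ as in (\ref{test}) with $f_j(0)=0$ for all $j$, and write
$\langle\bs,f\rangle=\sum_is_if(s_i)$. Define $g(0)=0$ and, for $v>0$,
$$e^{-vg(v)}=N^{(v)}[e^{-h}]
=E\Big[\exp\Big(-\sum_j\langle F^v(t_j),f_j\rangle\Big)\Big].$$
The maps $(v,\bs)\mapsto\langle v\bs,f_j\rangle$ are continuous on
$(0,\infty)\times S$, so this expression is continuous in $v$ by
Lemma~\ref{moments}. Moreover $0\leq g(v)\leq\sum_j\sup_{[0,v]}f_j$. Thus $g$
is bounded and continuous on $[0,\infty)$, and
$\hat h=\int_0^\zeta g(|C_0(s)|)\,\dd s$ is a test functional. Under $N$ it
equals $\zeta g(\zeta)$, so that
$$N[e^{-h}\,|\,\zeta]=e^{-\hat h}.$$

For $\lambda>0$, the test functionals $h+\lambda\zeta$ and
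$\hat h+\lambda\zeta$ therefore give {\em the same equation} (\ref{fix}). By
uniqueness, $N[1-e^{-\lambda\zeta-h_t}]=N[1-e^{-\lambda\zeta-\hat h_t}]$, that
is,
$$N\big[e^{-\lambda\zeta}(1-e^{-h_t})\big]
=N\big[e^{-\lambda\zeta}(1-e^{-\hat h_t})\big]<\infty.$$
By injectivity of the Laplace transform,
$N^{(v)}[e^{-h_t}]=N^{(v)}[e^{-\hat h_t}]$ for almost every $v$. Both sides
are continuous in $v$, as above, so they agree for all $v>0$. Explicitly,
\begin{equation}\label{frag}
E\Big[\exp\Big(-\sum_j\langle F^v(t+t_j),f_j\rangle\Big)\Big]
=E\Big[\prod_{i:F^v_i(t)>0}N^{(F^v_i(t))}[e^{-h}]\Big].
\end{equation}

For $\bs\in S$, let $P_\bs$ be the law of the process obtained by ranking
together independent copies of $F^{s_1},F^{s_2},\ldots$ The functionals in
(\ref{frag}) determine finite-dimensional distributions, as they are Laplace
functionals of random measures of the form $\sum_is_i\delta_{s_i}$. So for
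$v\leq1$, (\ref{frag}) says that $F^v(t+\cdot)$ has law $E[P_{F^v(t)}]$.
Since $P_\bs$ starts at $\bs$, its conditional law given $F^v(t)$ is
$P_{F^v(t)}$. By independence the same holds for a process $F$ with law
$P_\bs$: given $F(t)$, the process $F(t+\cdot)$ has law $P_{F(t)}$.

Induction on the number of times now shows that the finite-dimensional
distributions of $F^+$ are those of a Markov process with transition kernels
$P_\bs(F(t)\in\cdot)$. Together with Lemma~\ref{moments}, this is
Definition~\ref{def} with $\beta=1/\alpha$. There is no erosion, because mass
is conserved.

\medskip
\noindent{\bf Dislocation measure. }
Let $Q$ be a monomial or the constant $1$. Since
$(1-q_2)Q=(1-q_2Q)-(1-Q)$, Lemma~\ref{moments} gives
$$t^{-1}E\big[((1-q_2)Q)(F^+(t))\big]\longrightarrow
\nu_\alpha\big((1-q_2)Q\big)\qquad\mbox{as }t\downarrow0 .$$
By the Stone--Weierstrass theorem, this extends to every continuous function
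$Q$ on $S$. Now $1-q_2$ vanishes only at $(1,0,\ldots)$, so every continuous
$G$ that vanishes near this point has the form $(1-q_2)Q$. Hence
$t^{-1}E[G(F^+(t))]\to\nu_\alpha(G)$ for all such $G$. By (\ref{general}),
the dislocation measure is $\nu_\alpha$. \qed

\section{Study of $F^\natural$}\label{fnat}

We show that $F^\natural$ obeys the same equation. Let $C^\natural_t(s)$ be
the level set of $\un X^{(t)}$ containing $s$. Let $h^\natural$ be the
functional (\ref{test}) built from these classes.

Suppose that $V=A-B$, where the path $A$ has no negative jumps and $B$ is
non-decreasing. Then $\un V_s\geq\un A_s-B_s$, with equality when
$A_s=\un A_s$. So $V$ is at its running infimum whenever $A$ is, and $\un V$
decreases strictly across any interval across which $\un A$ does. This shows
that the classes $C^\natural_t$ get finer as $t$ increases, and that
$h^\natural$ is additive.

\begin{lmm}\label{natural}
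For $t>0$, the number $w=N[1-e^{-h^\natural_t}]$ solves (\ref{fix}) with
$h^\natural$ in place of $h$.
\end{lmm}

\begin{proof}
By lack of memory, $h^\natural_t(X^{[1]})$ has the law of $h^\natural$
evaluated on the path $(Y^0_s,s\leq T_1)$. By the preceding remark, the
latter splits as a sum of the contributions from before and after $\theta_0$.
At that stopping time $X$ equals $-1+Z^0_{\theta_0}$, and it starts afresh
until it has descended by $Z^0_{\theta_0}$. By (\ref{expo}) and the
independence of $Y^0$ and $Z^0$,
$$e^{-w}=E\big[e^{-h^\natural(\widetilde Y^0)-wZ^0_{\theta_0}}\big]
=E\big[e^{-h^\natural(\widetilde Y^0)-\theta_0\varphi_0(w)}\big].$$
The L\'evy process $Y^0$ has Laplace exponent
$\lambda^\alpha+\varphi_0(\lambda)=(\lambda+t)^\alpha-t^\alpha$. Its law up
to time $s$ therefore has density $e^{-tX_s-t^\alpha s}$ with respect to that
of $X$. By optional stopping, $\widetilde Y^0$ has density $R_0$ with respect
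to $X^{[1]}$. We have obtained (\ref{trunc}) with $\eps=0$, and (\ref{fix})
follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove that $N[e^{-h}\,|\,\zeta]=N[e^{-h^\natural}\,|\,\zeta]$ for every
test functional, by induction on the number of distinct positive $t_j$. If
there are none, $h$ and $h^\natural$ are the same function of $\zeta$.
Otherwise, let $t$ be the smallest one. Under $N$ we can write
$h=\zeta f(\zeta)+h'_t$, where $h'$ involves fewer positive times. By the
induction hypothesis, $h'+\lambda\zeta$ and $(h')^\natural+\lambda\zeta$ give
the same equation (\ref{fix}). Uniqueness and Laplace inversion, as in
Sect.~\ref{proofT1}, complete the induction.

Apply this to a countable determining family of test functionals with
rational times. We find some $v>0$ such that, under $N^{(v)}$, the two
fragmentations have the same joint law at rational times. By scaling,
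$F^\natural$ and $F^+$ have the same joint law on a dense set of times
containing $0$. The non-increasing function $E[q_a(F^\natural(t))]$ agrees on
this set with the continuous function $E[q_a(F^+(t))]$, so it is continuous.
As in Lemma~\ref{moments}, $F^\natural$ is then continuous in probability,
and the two laws coincide.
\end{proof}

\end{document}
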